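# The Euler scheme for Lévy-driven SDEs with Hölder drift: sharp rates and the exact regularity threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Euler scheme for $dX=b(t,X)\,dt+dL$, where $b$ is $\beta$-Hölder in space and $L$ is a Lévy process of index $\alpha\in(0,2]$. For every $\beta>1-\alpha/2$ and every $p$, the $L^p$ error is $O(n^{-\min\{1,\,1/2+\beta/\alpha\}})$, with a logarithmic factor only when $\beta=\alpha/2$. For isotropic stable noise in dimension $d\ge2$, no method using the same increments has a better exponent. For such noise with $\alpha<2$, the scheme converges for every autonomous $\beta$-Hölder drift if and only if $\beta\ge1-\alpha/2$. Below this threshold we construct autonomous drifts for which no strong solution exists.

## 1. Introduction and results

Let $L$ be a Lévy process in $\mathbb R^d$ with $\mathbb Ee^{i\xi\cdot L_t}=e^{-t\psi(\xi)}$, Lévy measure $\nu$ and semigroup $P_t$. For $0<\beta\le1$, let $C^\beta$ be the space of bounded $\beta$-Hölder functions. Let $b:[0,1]\times\mathbb R^d\to\mathbb R^d$ be measurable with $\sup_t\|b(t,\cdot)\|_{C^\beta}<\infty$. Put $h=1/n$ and $\kappa(t)=\lfloor nt\rfloor/n$, and consider

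$$X_t=x+\int_0^tb(r,X_r)\,dr+L_t,\tag{1}$$

$$X^n_t=x+\int_0^tb(r,X^n_{\kappa(r)})\,dr+L_t.\tag{2}$$

Solutions are adapted to a filtration $(\mathcal F_t)$ for which $L$ is a Lévy process. A solution is *strong* if it is adapted to the completed filtration of $L$.

Our hypothesis on the noise is that, for some $0<\alpha\le\gamma\le2$ and $c_1,c_2>0$,

$$c_1|\xi|^\alpha\le\operatorname{Re}\psi(\xi)\le c_2|\xi|^\gamma\quad\text{for large }|\xi|.\tag{A}$$

The upper bound always holds with $\gamma=2$. No moments of $L$ are assumed. Sometimes we also use

$$\alpha>1\quad\text{and}\quad\|\nabla P_tf\|_\infty\le Ct^{-1/\alpha}\|f\|_\infty\quad(0<t\le1).\tag{G}$$

### Previous results

We call $\rho$ an $L^p$ rate if $\|\sup_t|X_t-X^n_t|\|_{L^p}=O(n^{-\rho})$.

* Kühn and Schilling [KS, Theorem 2.1] assume (G), no Gaussian part, $\int_{|z|\le1}|z|^{\gamma}\nu(dz)<\infty$, a finite $p$-th moment, and $2\alpha-\gamma(1-\beta)>2$. For drifts that are $\eta$-Hölder in time they obtain the rate $\min\{1/p,\beta/\gamma,\eta\}$.
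* The best rate known to us is due to Butkovsky, Dareiotis and Gerencsér [BDG]. For autonomous drifts and noises of index $\alpha$ it is $\min\{1,1/2+\beta/\alpha\}-\varepsilon$ for all $p$, provided $\beta>\max\{1-\alpha/2,\,2-2\alpha\}$. For $\alpha\le1/2$ this covers no non-Lipschitz drift. A randomised version for time-dependent drifts and $\alpha\in(1,2)$, also with an $\varepsilon$-loss, is in [R].
* Li and Zhao [LZ] treat all $\alpha\in(0,2)$ and $\beta>1-\alpha/2$ under the lower bound in (A). For stable noise and $p\ge1$ their rate is $\min\{1/p,\beta/\alpha\}$, up to a logarithm.
* For stable noise, strong well-posedness is known for $\beta>1-\alpha/2$ [P, CSZ, CZZ]. Weak uniqueness holds for $\beta>1-\alpha$ [K] and can fail for $\beta<1-\alpha$ [TTW]. Hess-Childs and Rowan [HR] recently proved sharp pathwise non-uniqueness for Brownian and fractional Brownian noise with time-dependent drifts. They list the stable case as an open problem.

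### New results

Throughout, $H:=\beta+\alpha/2$.

**Theorem 1.** *Assume (A) and $\beta>1-\alpha/2$. Then (1) has a pathwise unique strong solution. For every $p\in(0,\infty)$ and $\varepsilon>0$ there is $C$ such that, for all $n\ge2$,*

$$\Big\|\sup_{t\le1}|X_t-X^n_t|\Big\|_{L^p}\le C\begin{cases}n^{-1}&\text{if }H>\gamma,\\ n^{-1}\log n&\text{if }H=\gamma\text{ and (G) holds},\\ n^{-H/\gamma}&\text{if }H<\gamma\text{ and (G) holds},\\ n^{-H/\gamma+\varepsilon}&\text{if }H\le\gamma.\end{cases}$$

*If $b$ is $\eta$-Hölder in time, uniformly in space, and $b(r,\cdot)$ is replaced by $b(\kappa(r),\cdot)$ in (2), the bound holds with the additional term $Cn^{-\eta}$.*

This contains the theorem of [KS]. Testing (G) on $e^{i\xi\cdot x}$ at $t=(K/|\xi|)^\alpha$, with $K$ large, gives the lower bound in (A). Their condition on $\nu$ gives the upper bound. Their balance condition gives $1-\beta<2(\alpha-1)/\gamma\le2(\alpha-1)/\alpha\le\alpha/2$. Thus $\beta/\gamma$ improves to $(\beta+\alpha/2)/\gamma$, the cap $1/p$ becomes $1$, and the moment assumption disappears.

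**Corollary 2.** *Suppose $\operatorname{Re}\psi(\xi)\asymp|\xi|^\alpha$ for large $|\xi|$, with $0<\alpha\le2$, and let $\beta>1-\alpha/2$. In every $L^p$, the error of (2) is*

$$O(n^{-1})\ \text{ if }\beta>\tfrac\alpha2,\qquad O(n^{-1}\log n)\ \text{ if }\beta=\tfrac\alpha2,\qquad O(n^{-1/2-\beta/\alpha})\ \text{ if }\beta<\tfrac\alpha2.$$

Indeed, take $\gamma=\alpha$. If $\beta\le\alpha/2$, then $\alpha>1$, and the two-sided bound on $\operatorname{Re}\psi$ implies (G) by [SSW, Theorem 1.3]. The corollary covers non-degenerate stable processes, the usual tempered, truncated and relativistic stable processes, and Brownian motion. It removes both the restriction $\beta>2-2\alpha$ and the $\varepsilon$-loss from [BDG].

The next two theorems concern isotropic stable noise, $\psi(\xi)=|\xi|^\alpha$.

**Theorem 3 (optimality of the rates).** *Let $d\ge2$, $0<\alpha\le2$, $1-\alpha/2<\beta<1$ and $x=0$. There are an autonomous $b\in C^\beta$ and $c>0$ such that, for $n\ge2$ and every measurable function $V$ of $(L_{k/n})_{k\le n}$,*

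$$\|X_1-V\|_{L^2}\ge c\begin{cases}n^{-1}&\text{if }\beta>\alpha/2,\\ n^{-1}\sqrt{\log n}&\text{if }\beta=\alpha/2,\\ n^{-1/2-\beta/\alpha}&\text{if }\beta<\alpha/2.\end{cases}$$

**Theorem 4 (the exact threshold).** *Let $0<\alpha<2$.*

*(a) If $b\in C^{1-\alpha/2}$ is autonomous, then (1) has a pathwise unique strong solution, and $\mathbb E\sup_t|X_t-X_t^n|^2\le Cn^{-c}$ for some $c>0$.*

*(b) If $d\ge2$ and $0<\beta<1-\alpha/2$, there is an autonomous $b\in C^\beta$ for which (1) with $x=0$ has a weak solution, unique in law, but no strong solution. Pathwise uniqueness fails, and no subsequence of $(X^n)$ converges uniformly in probability. For $d=2$ the drift is compactly supported and smooth away from the origin.*

A gap of $\sqrt{\log n}$ remains at $\beta=\alpha/2$. We do not claim optimality for $d=1$ or for $\gamma>\alpha$.

**Sources of ideas.** We compare solutions through an averaged drift, as in [D, CG]. Lemma 8 is an elementary relative of stochastic sewing [Le]. The passage from second moments to all moments is a John–Nirenberg argument, an idea used for this problem in [BDG]. Theorem 3 follows [EMY], which treats Brownian noise, in using a Weierstrass drift and a coupling of the noise. Theorem 4(b) follows the strategy of [HR]: a random multiscale drift separates nearby solutions, with anti-concentration supplied by the Berry–Esseen theorem. Here the oscillation comes from the jumps of the noise, and transience lets us make the drift autonomous.

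## 2. Preliminaries

Sections 2–5 prove Theorem 1, so $H>1$ there. If $\gamma\le1$, we replace it by a number in $(1,H)$. Thus **we assume $\gamma>1$**. Write $\mathbb E^s=\mathbb E[\,\cdot\,|\mathcal F_s]$ and $\|V\|_{(s)}=(\mathbb E^s|V|^2)^{1/2}$. Constants never depend on $n$, on the frequency $\lambda$, or on time variables.

Let $S_\lambda$ be the spatial Fourier multiplier $\phi(\xi/\lambda)$, where $\phi$ is smooth, radial, equal to $1$ on $\{|\xi|\le1\}$ and supported in $\{|\xi|\le2\}$. Then

$$\|f-S_\lambda f\|_\infty\le C\lambda^{-\beta}\|f\|_{C^\beta},\qquad\|\nabla^jS_\lambda f\|_\infty\le C_j\lambda^{j-\beta}\|f\|_{C^\beta}\quad(j\ge1).$$

Sums over $\lambda$ run over $1,2,4,\dots$. Write $b=\sum_\lambda b_\lambda$, where $b_1=S_1b$ and $b_\lambda=S_\lambda b-S_{\lambda/2}b$ for $\lambda\ge2$. Then $\|b_\lambda\|_\infty\le C\lambda^{-\beta}$.

Let $\mathcal A_\lambda$ be the space of bounded continuous functions with spectrum in $\{\lambda/4\le|\xi|\le4\lambda\}$. For such functions, Bernstein's inequalities give $\|\nabla^jf\|_\infty\le C_j\lambda^j\|f\|_\infty$ and $\|f\|_\infty\le C\lambda^{-1}\|\nabla f\|_\infty$. The first needs only spectrum in $\{|\xi|\le4\lambda\}$.

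**Lemma 5.** *For $\lambda\ge1$, $0\le u\le1$ and bounded $f$ with spectrum in $\{|\xi|\le4\lambda\}$,*

$$\mathbb E[(\lambda|L_u|)^2\wedge1]\le Cu\lambda^\gamma,\qquad\|P_uf-f\|_\infty\le Cu\lambda^\gamma\|f\|_\infty,\qquad\mathbb E[(|L_u|\wedge1)^\beta]\le Cu^{\beta/\gamma}.$$

*Proof.* The average of $1-\cos(\xi\cdot z)$ over $|\xi|\le\lambda$ is comparable to $(\lambda|z|)^2\wedge1$. Hence (A) gives $\int((\lambda|z|)^2\wedge1)\,\nu(dz)\le C\lambda^\gamma$. Since $\gamma>1$, summing over dyadic shells gives $\int_{1/\lambda<|z|\le1}|z|\,\nu(dz)\le C\lambda^{\gamma-1}$. The Lévy–Khintchine formula now yields $|\psi(\xi)|\le C\lambda^\gamma$ for $|\xi|\le\lambda$. For such $\xi$, therefore, $|1-\mathbb Ee^{i\xi\cdot L_u}|\le Cu\lambda^\gamma$.

Averaging the real part proves the first claim. The imaginary part gives $|\mathbb E\sin(\lambda L^i_u)|\le Cu\lambda^\gamma$. The second claim then follows from

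$$\Big|f(x+z)-f(x)-\sum_i\partial_if(x)\frac{\sin(\lambda z_i)}\lambda\Big|\le C\|f\|_\infty\big((\lambda|z|)^2\wedge1\big).$$

Finally, the first claim gives $\mathbb P(|L_u|>y)\le\min\{1,Cuy^{-\gamma}\}$ for $y\le1$. Integrating against $\beta y^{\beta-1}dy$ proves the third, since $\beta<\gamma$. ∎

**Lemma 6.** *Let $X^m_t=x_m+\int_0^tb^m(r,X^m_{\kappa_m(r)})\,dr+L_t$ be adapted. Suppose $x_m\to x$, $b^m\to b$ uniformly, $\kappa_m(r)\le r$ and $\kappa_m(r)\to r$, where $b$ is bounded and continuous in space. Then $(X^m-L,L)$ is tight in $C[0,1]\times D[0,1]$, and every limit point gives a weak solution of (1). Two such sequences give, jointly, two solutions with the same noise and filtration.*

*Proof.* The paths $X^m-L$ are uniformly Lipschitz, which gives tightness. In a Skorokhod representation, the integrands converge at every continuity time of the limiting noise, so the equation passes to the limit. Independence of future noise increments from the joint past is preserved under weak convergence. ∎

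## 3. Averaging at one frequency

Fix a small $\delta\in(0,1/4)$ and set

$$a=\alpha(1-2\delta),\qquad\mu=\lambda^{1-\delta},\qquad\tau=\lambda^{-a}.$$

Since $H>1$, every sufficiently small $\delta$ satisfies, for all $\lambda\ge1$,

$$\beta+a/2>1,\qquad\lambda\tau\mu^{-\beta}\le\lambda^{-\alpha/2},\qquad\text{and, if }\alpha>1,\quad\lambda\tau^2\le\lambda^{-\alpha}.\tag{3}$$

We also have $\tau\mu^{1-\beta}\le1$, $\tau\mu^\alpha=\lambda^{\alpha\delta}$ and $\tau\le\lambda^{-\alpha/2}$.

**Lemma 7.** *Let $Y$ be adapted with $dY_r=(b(r,Y_r)+e_r)\,dr+dL_r$, where $e$ is bounded and progressively measurable. For $f\in\mathcal A_\lambda$ with $\|f\|_\infty\le1$, and $s+\tau\le1$,*

$$|\mathbb E^sf(Y_{s+\tau})|\le C\lambda^{-\alpha/2}+C\lambda\int_s^{s+\tau}\mathbb E^s|e_r|\,dr.$$

*Proof.* We may assume that $\lambda$ is large.

*Step 1: reductions.* Let $B=S_\mu b$, and let $U^y$ solve $dU=B(r,U)\,dr+dL$ with $U^y_s=y$. Since $\tau\|\nabla B\|_\infty\le C$, Gronwall's lemma gives

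$$|Y_{s+\tau}-U^{Y_s}_{s+\tau}|\le C\Big(\tau\mu^{-\beta}+\int_s^{s+\tau}|e_r|\,dr\Big),\qquad|U^y_{s+\tau}-U^{y'}_{s+\tau}|\le C|y-y'|.$$

By (3), $\|\nabla f\|_\infty\le C\lambda$ and independence of increments, it suffices to prove $|\mathbb Ef(U^y_{s+\tau})|\le C\lambda^{-\alpha/2}$ uniformly in $y$.

Replace $y$ by an independent starting point with density $\lambda^{2d}\rho_*(\lambda^2(\cdot-y))$, where $\rho_*$ is a fixed smooth density supported in the unit ball. This changes the expectation by at most $C/\lambda$. Next delete the jumps of $L$ larger than $1$, which changes it by at most $C\tau$. Both errors are $O(\lambda^{-\alpha/2})$.

Call the resulting process $U$. Its noise still satisfies the lower bound in (A), and it has second moments. Hence

$$\mathbb P(|U_{s+\tau}-y|>\lambda)\le C\lambda^{-2}.\tag{4}$$

*Step 2: an energy estimate.* For each noise path, the flow of $U$ is a diffeomorphism. Its derivatives, and those of its inverse, have deterministic bounds. Thus $U_t$ has a density $\rho_t$ that is bounded in every $L^2$ Sobolev space. It solves

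$$\partial_t\rho=\mathcal L^*\rho-\operatorname{div}(B\rho),$$

where $\mathcal L$ is the generator of the truncated noise. In particular $t\mapsto\rho_t$ is Lipschitz in each of these spaces. Fix an integer $m\ge(d+1)/\delta$ and put

$$\mathcal N(t)=\sum_{|j|\le m}\mu^{-2|j|}\|\partial^j\rho_t\|_{L^2}^2.$$

Since $|\hat\rho_t|\le1$, the frequencies $|\xi|\le\mu$ contribute at most $C\mu^d$ to $\mathcal N$. By Plancherel's theorem, the contribution of $\mathcal L^*$ to $\mathcal N'$ is therefore at most $-c\mu^\alpha(\mathcal N-C\mu^d)$.

Now expand $\langle\partial^j\rho,\partial^j\operatorname{div}(B\rho)\rangle$ by the Leibniz rule. The term with no derivative on $B$ equals $-\frac12\int(\operatorname{div}B)|\partial^j\rho|^2$. Every other term contains a product $\partial^iB\,\partial^l\rho$ with $|i|\ge1$ and $|i|+|l|=|j|+1$. Since $\|\partial^iB\|_\infty\le C\mu^{|i|-\beta}$, we obtain

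$$\mathcal N'\le-c\mu^\alpha(\mathcal N-C\mu^d)+C\mu^{1-\beta}\mathcal N.$$

Here $\mu^{1-\beta}\le\lambda^{-\alpha\delta}\mu^\alpha$ and $\mathcal N(s)\le C\lambda^{2d+4m}$. Consequently

$$\mathcal N(s+\tau)\le Ce^{-c\lambda^{\alpha\delta}/2}\lambda^{2d+4m}+C\mu^d\le C\lambda^d.$$

*Step 3: conclusion.* Choose an even Schwartz function $k$ such that $\hat k=1$ on $\{1/4\le|\xi|\le4\}$ and $\hat k$ vanishes near $0$. Put $k_\lambda=\lambda^dk(\lambda\,\cdot)$ and $g=k_\lambda*\rho_{s+\tau}$. Then $\mathbb Ef(U_{s+\tau})=\int fg$, and Step 2 gives $\|g\|_{L^2}\le C(\mu/\lambda)^m\lambda^{d/2}$.

The integral of $|g|$ over the ball of radius $2\lambda$ around $y$ is thus at most $C\lambda^{d-\delta m}\le C/\lambda$. Outside that ball it is at most $C\lambda^{-2}$, by (4) and the decay of $k$. ∎

**Lemma 8.** *Let $F$ be real and progressively measurable with $|F|\le1$. Suppose that $|\mathbb E^sF_r|\le\vartheta$ whenever $r-s\ge\ell$, and that $|\mathbb E^s\int_s^tF_r\,dr|\le\sigma$ whenever $0\le t-s\le\ell$. Then, for all $s\le t$,*

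$$\Big\|\int_s^tF_r\,dr\Big\|_{(s)}\le C\sqrt{\sigma(t-s)}+\vartheta(t-s).$$

*Proof.* Let $s_j=(s+j\ell)\wedge t$ and $I_j=\int_{s_j}^{s_{j+1}}F_r\,dr$. Then

$$\mathbb E^sI_j^2=2\int_{s_j}^{s_{j+1}}\mathbb E^s\Big[F_r\,\mathbb E^r\int_r^{s_{j+1}}F_u\,du\Big]dr\le2\sigma(s_{j+1}-s_j).$$

For $j\ge1$ we have $|\mathbb E^{s_{j-1}}I_j|\le\vartheta(s_{j+1}-s_j)$. The variables $I_j-\mathbb E^{s_{j-1}}I_j$ with even $j$ are orthogonal under $\mathbb E^s$, and so are those with odd $j$. Summing proves the claim. ∎

Set $\Lambda=h^{-1/\gamma}$. Let $\bar a=\alpha$ if (G) holds, and $\bar a=a$ otherwise.

**Proposition 9.** *Let $f$ be jointly measurable, with $|f|\le1$ and $f(r,\cdot)\in\mathcal A_\lambda$ for all $r$. Every solution of (1) satisfies*

$$\Big\|\int_s^tf(r,X_r)\,dr\Big\|_{(s)}\le C\lambda^{-a/2}\sqrt{t-s}.\tag{5}$$

*For both $F_r=f(r,X^n_r)$ and $F_r=f(r,X^n_{\kappa(r)})$,*

$$\Big\|\int_s^tF_r\,dr\Big\|_{(s)}\le C\Big((\lambda\wedge\Lambda)^{-\bar a/2}+\lambda^{\beta-\alpha/2}\Lambda^{-\beta}\Big)\sqrt{t-s}.\tag{6}$$

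*Proof.* For (5), use Lemma 7 with $e=0$, and Lemma 8 with $\ell=\sigma=\tau$ and $\vartheta=C\lambda^{-\alpha/2}$.

The scheme satisfies the hypothesis of Lemma 7 with

$$e_r=b(r,X^n_{\kappa(r)})-b(r,X^n_r).\tag{7}$$

Lemma 5 gives $\mathbb E^{\kappa(r)}|e_r|\le C\Lambda^{-\beta}$. Let $r'$ denote $r$ or $\kappa(r)$, according to the choice of $F$, and let $\ell=\tau+2h$. If $r-s\ge\ell$, then $\kappa(u)\ge s$ for all $u\ge r'-\tau$. Lemma 7 on $[r'-\tau,r']$ and (3) therefore allow

$$\vartheta=C(\lambda^{-\alpha/2}+\lambda^{\beta-\alpha/2}\Lambda^{-\beta}).$$

We claim that one can take $\sigma=C(\lambda^{-\bar a}+h)$. Without (G) this is trivial. Under (G), Bernstein's inequality shows that $P_u$ has norm at most $C(\lambda^\alpha u)^{-1/\alpha}$ on $\mathcal A_\lambda$. Writing $P_u=P_{u/4}^4$ improves this to $C(1+\lambda^\alpha u)^{-2}$. For $s+2h\le r\le s+\tau$ we have $r'-s\ge(r-s)/2$, so boundedness of the drift gives

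$$|\mathbb E^sF_r|\le C(1+\lambda^\alpha(r-s))^{-2}+C\lambda\tau.$$

By (3), the integral of this over $r$ is at most $C\lambda^{-\alpha}$. The remaining times in $[s,s+\ell]$ have measure at most $4h$, which proves the claim. Since $h\le\Lambda^{-\bar a}$, Lemma 8 gives (6). ∎

## 4. The quadrature error

Define

$$\mathcal E_n=h\sum_{\lambda\le\Lambda}\lambda^{\gamma-\beta-\bar a/2}.\tag{8}$$

The first and last terms show that $h\le\mathcal E_n$ and $\Lambda^{-\beta-\bar a/2}\le C\mathcal E_n$.

**Proposition 10.** *Let $e$ be given by (7). If $s_0$ is a grid point and $s_0\le s\le t$, then*

$$\Big\|\int_s^te_r\,dr\Big\|_{(s_0)}\le C\mathcal E_n\sqrt{t-s}.$$

*Proof.* Write $e=-\sum_\lambda D^\lambda$, where $D_r^\lambda=b_\lambda(r,X^n_r)-b_\lambda(r,X^n_{\kappa(r)})$. For $\lambda\le\Lambda$ we have $h\lambda\le\sqrt{h\lambda^\gamma}$. Hence Lemma 5 gives, for all $\lambda$,

$$\|D^\lambda_r\|_{(\kappa(r))}\le C\lambda^{-\beta}\min\{1,\sqrt{h\lambda^\gamma}\}.\tag{9}$$

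Since $\bar a\le\gamma$, summation yields $\sqrt h\,\|e_r\|_{(\kappa(r))}\le C\mathcal E_n$. This proves the claim when $[s,t]$ lies in one step. By splitting the interval, it remains to treat grid points $s,t$ with $s_0=s$.

*High frequencies.* For $\lambda>\Lambda$, apply (6) separately to the two terms of $D^\lambda$. Their total contribution is at most

$$C\sqrt{t-s}\sum_{\lambda>\Lambda}\big(\lambda^{-\beta}\Lambda^{-\bar a/2}+\lambda^{-\alpha/2}\Lambda^{-\beta}\big)\le C\mathcal E_n\sqrt{t-s}.$$

*Low frequencies.* For $\lambda\le\Lambda$ we show that

$$\Big\|\int_s^tD^\lambda_r\,dr\Big\|_{(s)}\le Ch\lambda^{\gamma-\beta-\bar a/2}\sqrt{t-s}.\tag{10}$$

The integrals of $D_r^\lambda-\mathbb E^{\kappa(r)}D_r^\lambda$ over different steps are orthogonal. By (9), their sum has norm at most $Ch\lambda^{\gamma/2-\beta}\sqrt{t-s}$, which is within (10).

Next, $\mathbb E^{\kappa(r)}D^\lambda_r=g(r,X^n_{\kappa(r)})$, where

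$$g(r,y)=q(y+v(y))-b_\lambda(r,y),\qquad q=P_{r-\kappa(r)}b_\lambda(r,\cdot),\qquad v(y)=\int_{\kappa(r)}^rb(u,y)\,du.$$

For $\lambda=1$, Lemma 5 gives $|g|\le Ch$, which suffices. For $\lambda\ge2$, fix an integer $m\ge1/(\gamma-1)$, put $\bar v=S_{\lambda/(8m)}v$, and define

$$f(r,y)=q(y)-b_\lambda(r,y)+\sum_{j=1}^m\frac1{j!}\nabla^jq(y)\big[\bar v(y)^{\otimes j}\big].$$

The spectrum of $q$ lies in $\{\lambda/2\le|\xi|\le2\lambda\}$, and that of $\bar v^{\otimes j}$ lies in $\{|\xi|\le\lambda/4\}$. Thus $f(r,\cdot)\in\mathcal A_\lambda$. Moreover $|\bar v|\le Ch$, $|v-\bar v|\le Ch\lambda^{-\beta}$ and $h\lambda\le\lambda^{1-\gamma}$. Lemma 5 and Taylor's formula give

$$|f|\le Ch\lambda^{\gamma-\beta},\qquad|g-f|\le Ch\lambda^{1-2\beta}+C\lambda^{-\beta}(h\lambda)^{m+1}\le Ch\lambda^{1-2\beta}.$$

For $\lambda\le\Lambda$, the bracket in (6) is at most $2\lambda^{-\bar a/2}$. So the contribution of $f$ satisfies (10). That of $g-f$ does too, because $1-\beta<\alpha/2\le\gamma-\bar a/2$. Summing (10) finishes the proof. ∎

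## 5. Proof of Theorem 1

By Lemma 6, a weak solution exists. Let $X$ be any weak solution. Let $\tilde b$ be either $b$ or $b(\kappa(\cdot),\cdot)$, and let $Y$ be the scheme (2) with drift $\tilde b$. Put

$$Z=Y-X,\qquad\mathcal E=(1+2\|b\|_\infty)\mathcal E_n+\|b-\tilde b\|_\infty.$$

The process $Z$ is bounded and uniformly Lipschitz, and it moves by at most $\mathcal E$ during one step. Proposition 10, applied to $\tilde b$, gives

$$Z_t-Z_s=\int_s^t[b(r,X_r+Z_r)-b(r,X_r)]\,dr+Q_{s,t},\qquad\|Q_{s,t}\|_{(s_0)}\le C\mathcal E\sqrt{t-s}\tag{11}$$

for every grid point $s_0\le s$.

**Step 1: the averaged drift is Lipschitz.** Let $T_{s,t}(z)=\int_s^tb(r,X_r+z)\,dr$. Choose $\theta\in(0,1/2)$ with $\beta+(1-2\theta)a/2>1$. Apply (5) and the trivial bound to the functions $b_\lambda(r,\cdot+z)-b_\lambda(r,\cdot+z')$, using only the trivial bound for $\lambda=1$. This gives

$$\begin{aligned}\|T_{s,t}(z)-T_{s,t}(z')\|_{(s)}&\le C|z-z'|\sum_\lambda\lambda^{1-\beta}\min\{t-s,\ \lambda^{-a/2}\sqrt{t-s}\}\\&\le C|z-z'|(t-s)^{1/2+\theta}.\end{aligned}\tag{12}$$

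By approximation with simple random variables, (12) also holds for bounded $\mathcal F_s$-measurable $z,z'$.

**Step 2: a conditional second moment.** Let $\mathcal D_j$ be the partition of $[s,t]$ into $2^j$ equal intervals, and write $w$ for the midpoint of $[u,v]$. Telescoping the Riemann sums, which converge because $b$ is Hölder in space, gives

$$\int_s^tb(r,X_r+Z_r)\,dr=T_{s,t}(Z_s)+\sum_{j\ge0}\sum_{[u,v]\in\mathcal D_j}\big(T_{w,v}(Z_w)-T_{w,v}(Z_u)\big).$$

Fix a grid point $s_0$, an event $A\in\mathcal F_{s_0}$ and $\Delta\le1$. Define the finite number

$$N=\sup_{s_0\le s<t\le(s_0+\Delta)\wedge1}\frac{\|\mathbf 1_A(Z_t-Z_s)\|_{L^2}}{\sqrt{t-s}}.$$

By (12), the $j$-th inner sum, multiplied by $\mathbf 1_A$, has $L^2$ norm at most $C2^{-j\theta}N(t-s)^{1+\theta}$. Applying (12) also to $T_{s,t}(Z_s)-T_{s,t}(0)$, we deduce from (11) that

$$N\le C\Delta^\theta\big(\|\mathbf 1_AZ_{s_0}\|_{L^2}+N\big)+C\mathcal E\,\mathbb P(A)^{1/2}.$$

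For small $\Delta$ we can absorb $N$. Since $A$ is arbitrary, for every grid point $s_0$,

$$\|Z_t-Z_{s_0}\|_{(s_0)}\le\chi\,(|Z_{s_0}|+\mathcal E)\quad\text{if }0\le t-s_0\le\Delta,\qquad\chi:=C\sqrt\Delta.\tag{13}$$

By splitting according to its values, (13) extends to a grid-valued stopping time in place of $s_0$.

**Step 3: all moments.** Choose $\Delta$ so small that $\chi\le1/12$ and $3\chi4^p\le1/2$. Fix grid points $s<t$ with $t-s\le\Delta$. Put $R_j=4^j(|Z_s|+\mathcal E)$. Let $\sigma_j$ be the first grid time in $[s,t]$ at which $|Z|\ge R_j$, with $\sigma_j=\infty$ if there is none.

On $\{\sigma_j<\infty\}$ we have $R_j\le|Z_{\sigma_j}|\le2R_j$, so (13) gives

$$\mathbb E^{\sigma_j}|Z_t-Z_{\sigma_j}|\le3\chi R_j.$$

On $\{\sigma_{j+1}<\infty\}$ we have $|Z_{\sigma_{j+1}}-Z_{\sigma_j}|\ge2R_j$, and hence

$$\mathbb E^{\sigma_{j+1}}|Z_t-Z_{\sigma_j}|\ge2R_j-12\chi R_j\ge R_j.$$

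Together these imply $\mathbb P(\sigma_{j+1}<\infty\mid\mathcal F_s)\le3\chi\,\mathbb P(\sigma_j<\infty\mid\mathcal F_s)$. On $\{\sigma_j=\infty\}$ we have $\sup_{[s,t]}|Z|+\mathcal E\le3R_j$. Summing a geometric series,

$$\mathbb E^s\sup_{[s,t]}(|Z|+\mathcal E)^p\le C(|Z_s|+\mathcal E)^p.$$

For $n\ge1/\Delta$, at most $2/\Delta+1$ such intervals cover $[0,1]$. Iterating gives $\|\sup|Z|\|_{L^p}\le C\mathcal E$. For the finitely many smaller $n$ this bound is trivial.

**Step 4: conclusion.** We evaluate (8).

* If $H>\gamma$, choose $\delta$ with $\beta+a/2>\gamma$. Then $\mathcal E_n\le Ch$.
* Under (G) we have $\bar a=\alpha$. So $\mathcal E_n\le Ch\log n$ if $H=\gamma$, and $\mathcal E_n\le Ch^{H/\gamma}$ if $H<\gamma$.
* Otherwise $\mathcal E_n\le Ch^{(H-\alpha\delta)/\gamma}$, with $\delta$ arbitrarily small.

In the time-Hölder case, $\|b-\tilde b\|_\infty\le Ch^\eta$. This proves the error bounds.

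Thus every weak solution is the limit of the schemes $X^n$, which are adapted functionals of $L$. This gives pathwise uniqueness. The Cauchy property of $(X^n)$ depends only on the law of $L$, so on every probability space its limit is a strong solution. ∎

## 6. Proof of Theorem 3

Let $g(y)=\sum_{j\ge0}2^{-j\beta}\cos(2^jy)$ and $b(x)=(g(x_2),0,\dots,0)$. Then $b\in C^\beta$. If $W$ is the second coordinate of $L$, the first coordinate of $X_1-L_1$ is $\int_0^1g(W_r)\,dr$.

Given the grid values of $L$, its pieces on different steps are independent. Hence

$$\mathbb E|X_1-V|^2\ge\sum_{k<n}\mathbb E\,v(W_{kh}),\qquad v(y):=\mathbb E\operatorname{Var}\Big(\int_0^hg(y+W_r)\,dr\,\Big|\,L_h\Big).$$

For $t\in[1/2,1]$, the density of $W_t$ is uniformly bounded below on $[0,2\pi]$. So the sum is at least $cn\int_0^{2\pi}v(y)\,dy$.

The reversed process $L_h-L_{(h-r)-}$ has the same law as $L$ on $[0,h]$ and the same endpoint. A functional of $L$ and its reversed version therefore have the same conditional mean and variance given $L_h$. Their mean square difference is at most four times the expected conditional variance.

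Put $J_j=\int_0^he^{i2^jW_r}dr$. Its reversed version is $\tilde J_j=e^{i2^jW_h}\overline{J_j}$. By Parseval's identity,

$$\int_0^{2\pi}v(y)\,dy\ge\frac\pi4\sum_j2^{-2j\beta}\,\mathbb E|J_j-\tilde J_j|^2.$$

With $q=h2^{j\alpha}$, independence of increments gives

$$\mathbb E|J_j-\tilde J_j|^2=4h^2\int_0^1(1-u)\big(e^{-qu}-e^{-q(1-u)}\big)du=4h^2q\int_0^1u(1-u)e^{-qu}\,du.$$

This is at least $ch^2q$ when $q\le1$. Therefore

$$\mathbb E|X_1-V|^2\ge cn^{-2}\sum_{2^j\le n^{1/\alpha}}2^{j(\alpha-2\beta)},$$

which gives all three bounds. ∎

## 7. Proof of Theorem 4(a)

Let $\mathcal L=-(-\Delta)^{\alpha/2}$. We use the following Schauder estimate [LiZ, Theorem 1.1]. If $(1-\alpha)_+<\beta<1$, $\alpha+\beta\notin\mathbb N$ and $b\in C^\beta$, there are $\theta_0,C$ such that, for $\theta\ge\theta_0$ and $f\in C^\beta$, the equation $\theta u-\mathcal Lu-b\cdot\nabla u=f$ has a solution with

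$$(\theta-\theta_0)\|u\|_{C^\beta}+\|u\|_{C^{\alpha+\beta}}\le C\|f\|_{C^\beta}.$$

Take $\beta=1-\alpha/2$ and $f=b$. Then $u\in C^{1+\alpha/2}$, and interpolation gives $\|\nabla u\|_\infty\le1/2$ for large $\theta$. As in [P], Itô's formula applies to $u$ by mollification, because $1+\alpha/2>\alpha$. With $e$ as in (7) and $\tilde N$ the compensated jump measure of $L$,

$$d\big(X^n+u(X^n)\big)=\big[\theta u(X^n)+(I+\nabla u(X^n))e\big]dt+dL+\int[u(X^n_-+z)-u(X^n_-)]\,\tilde N(dt,dz).$$

Any weak solution $X$ satisfies the same identity with $e=0$.

For $r=|x-y|$, the difference $D=u(x+z)-u(x)-u(y+z)+u(y)$ satisfies

$$|D|\le C\min\{|z|r^{\alpha/2},\ r|z|^{\alpha/2},\ r\}.$$

Use these three bounds on $\{|z|\le r\wedge1\}$, $\{r<|z|\le1\}$ and $\{|z|>1\}$ respectively. This gives $\int|D|^2\nu(dz)\le Cw(r^2)$, where $w(y)=y\log(e+1/y)$ is increasing and concave.

Let $y(t)=\mathbb E\sup_{s\le t}|X_s-X^n_s|^2$. By scaling, $\mathbb E|e_r|^2\le Cn^{-c}$ for some $c>0$. Subtract the two identities and use $\|\nabla u\|_\infty\le1/2$. The inequalities of Doob and Jensen give

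$$y(t)\le\bar y(t):=Cn^{-c}+C\int_0^tw(y(s))\,ds.$$

The function $G=\log(e+1/\bar y)$ satisfies $G'\ge-CG$. Thus $G(1)\ge e^{-C}G(0)$, and so $y(1)\le Cn^{-c'}$ with $c'>0$. Lemma 6 and the last paragraph of Section 5 give strong existence and pathwise uniqueness. ∎

## 8. Proof of Theorem 4(b)

We construct the drift for $d=2$. For $d>2$, let it act on the first two coordinates only, and carry the other coordinates of $L$ along in the final compactness argument.

By increasing $\beta$, we may assume $1-\alpha<\beta<1-\alpha/2$. Now $H<1$. Fix $\varepsilon>0$ with

$$5\varepsilon<\min\{\beta,\ \alpha/2,\ H(1-H)\},$$

and set

$$\lambda_k=\exp\big((H+4\varepsilon)^{-k}\big),\qquad r_k=2^{-k^3},\qquad t_k=r_k^\alpha.$$

Then $\lambda_{k-1}=\lambda_k^{H+4\varepsilon}$. Any factor between $e^{-Ck^3}$ and $e^{Ck^3}$ is $\lambda_k^{o(1)}$. Below, $k$ is large, and all $o(1)$ terms are deterministic and tend to zero as $k\to\infty$.

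Choose smooth functions $0\le\chi_k\le1$ such that $\|\nabla\chi_k\|_\infty\le C/r_{k+1}$ and

$$\operatorname{supp}\chi_k\subset\{2^{k+2}r_{k+1}\le|x|\le2^{-k-1}r_k\},\qquad\chi_k=1\text{ on }\{2^{k+3}r_{k+1}\le|x|\le2^{-k-2}r_k\}.$$

These supports are disjoint. In the $k$-th annulus we will place a shear of frequency about $\lambda_k$. It will turn a separation $\lambda_k^{-1}$ into a separation $\lambda_{k-1}^{-1}$ as the process moves outwards.

### 8.1. Two estimates for the noise

For $r>0$ and $R\ge2$,

$$\mathbb P\Big(\sup_{t\le2r^\alpha}|L_t|\le Rr\ \text{ and }\ \inf_{t\ge r^\alpha}|L_t|\ge r/R\Big)\ge1-CR^{-c}.\tag{14}$$

To see this, take $r=1$ by scaling. The first condition fails with probability $O(R^{-\alpha})$. The density of $L_t$ is at most $Ct^{-2/\alpha}$, so the expected time spent in $\{|x|\le2/R\}$ after time $1$ is $O(R^{-2})$. By the strong Markov property and scaling, a visit to $\{|x|<1/R\}$ contributes expected time at least $cR^{-\alpha}$. So the second condition fails with probability $O(R^{\alpha-2})$.

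Call an event *likely* if its probability is at least $1-C2^{-ck}$, with $C,c>0$ independent of $k$.

**Lemma 11.** *Let $\lambda=\lambda_k$, let $\omega\in[\lambda,2\lambda]$, and let $\mathbf e$ be a coordinate vector. Put*

$$I(t)=\int_{t_{k+1}}^t\chi_k(L_r)e^{i\omega\mathbf e\cdot L_r}\,dr.$$

*Uniformly in $\omega$, it is likely that*

$$\sup_{t_{k+1}\le t\le t_k}|I(t)|\le\lambda^{-\alpha/2+\varepsilon}\qquad\text{and}\qquad|I(t_k)|\ge\lambda^{-\alpha/2-\varepsilon}.\tag{15}$$

*Proof.* Since $\nu(dz)=c|z|^{-2-\alpha}dz$, we can write $L=L'+N$ with independent Lévy summands. Here $N$ is compound Poisson, with rate $M=c_0\omega^\alpha$ and jumps uniform on $[-\pi/\omega,\pi/\omega]^2$.

Let $\sigma_1<\sigma_2<\cdots$ be the jump times of $N$. Put $\sigma_0=0$, $N_j=N_{\sigma_j}$ and $\zeta_j=e^{i\omega\mathbf e\cdot N_j}$. Let $\mathcal H$ be generated by $L'$ and all the $\sigma_j$. For $j\ge1$, given $\mathcal H$ and $N_1,\dots,N_{j-1}$, the variable $\zeta_j$ is uniform on the unit circle. In particular, these variables are i.i.d. and independent of $\mathcal H$.

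Put $J=\lceil2M\rceil$. We work on the likely $\mathcal H$-measurable event

$$\sigma_J>1,\qquad\max_{0\le j\le J}(\sigma_{j+1}-\sigma_j)\le\lambda^{-\alpha}\log^2\lambda.$$

On it, $\sigma_1<t_{k+1}$. Define the $\mathcal H$-measurable functions

$$c_j(y)=\int_{[\sigma_j,\sigma_{j+1})\cap[t_{k+1},t_k]}\chi_k(L'_r+y)e^{i\omega\mathbf e\cdot L'_r}\,dr.$$

They satisfy $\|c_j\|_\infty+\|\nabla c_j\|_\infty\le\lambda^{-\alpha+o(1)}$. We have $I(t_k)=\sum_{j=1}^J\zeta_jc_j(N_j)$, and each $I(t)$ is within $\lambda^{-\alpha+o(1)}$ of a partial sum.

*Upper bound.* Replacing $c_j(N_j)$ by $c_j(N_{j-1})$ changes every partial sum by at most $\lambda^{-1+o(1)}$. Given $\mathcal H$, the new partial sums form a martingale with second moment at most $\lambda^{-\alpha+o(1)}$. Doob's inequality proves the first part of (15).

*Lower bound.* For $j\le J$ we have $\mathbb E|N_j|^2\le C\lambda^{\alpha-2}$. Orthogonality therefore gives

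$$\mathbb E\Big[\Big|\sum_{j=1}^J\zeta_j\big(c_j(N_{j-1})-c_j(0)\big)\Big|^2\,\Big|\,\mathcal H\Big]\le\lambda^{-2+o(1)}.$$

Let $S=\sum_{j=1}^J\zeta_jc_j(0)$. Since $\alpha/2+\varepsilon<1$, it is likely that $|I(t_k)-S|\le\lambda^{-\alpha/2-\varepsilon}$.

We next bound $\Sigma^2:=\sum_{j=1}^J|c_j(0)|^2$ from below. Put $\rho=\sqrt{r_kr_{k+1}}$ and $s=\rho^\alpha$. Then $[s,2s]\subset[t_{k+1},t_k]$ and $Ms=\lambda^{\alpha+o(1)}$. The following events are likely:

* $2^{-k}\rho\le|L_t|\le2^k\rho$ on $[s,2s]$, by (14);
* $\sup_{t\le1}|N_t|\le2^{-k-1}\rho$, by Doob's inequality;
* $[\sigma_j,\sigma_{j+1}]\subset[s,2s]$ for all integers $j\in[5Ms/4,7Ms/4]$, by Chebyshev's inequality for the two extreme jump times.

On these events $\chi_k(L')=1$ on $[s,2s]$. For the indicated $j$, therefore,

$$|c_j(0)|=d_j:=\Big|\int_{\sigma_j}^{\sigma_{j+1}}e^{i\omega\mathbf e\cdot(L'_r-L'_{\sigma_j})}\,dr\Big|.$$

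The variables $\omega^\alpha d_j$ are i.i.d. By scaling their law does not depend on $\omega$, and by right-continuity of $L'$ it is not concentrated at $0$. By Chebyshev's inequality, it is likely that $d_j\ge c\lambda^{-\alpha}$ for at least $cMs$ of the indicated indices. So the $\mathcal H$-measurable event $\Sigma\ge\lambda^{-\alpha/2-o(1)}$ is likely.

On that event, apply the Berry–Esseen theorem to $\operatorname{Re}S$, conditionally on $\mathcal H$. The variance is $\Sigma^2/2$, so

$$\mathbb P\big(|S|\le2\lambda^{-\alpha/2-\varepsilon}\mid\mathcal H\big)\le C\,\frac{\lambda^{-\alpha/2-\varepsilon}+\max_j|c_j(0)|}{\Sigma}\le\lambda^{-\varepsilon+o(1)}.$$

This proves the second part of (15). ∎

### 8.2. The drift

Let $\mathbf e_k$ be the first coordinate vector for odd $k$ and the second for even $k$. Let $a_k$ be uniform on the complex unit disc and $\omega_k$ uniform on $[\lambda_k,2\lambda_k]$, all independent of each other and of $L$. With $k_0$ to be chosen, define

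$$v_k(x)=\lambda_k^{-\beta}\chi_k(x)\operatorname{Re}\big(a_ke^{i\omega_k\mathbf e_{k+1}\cdot x}\big)\,\mathbf e_k,\qquad b^m=\sum_{k=k_0}^mv_k,\qquad b=\sum_{k\ge k_0}v_k.$$

We have $\|v_k\|_\infty\le\lambda_k^{-\beta}$ and $\|\nabla v_k\|_\infty\le C\lambda_k^{1-\beta}$, and the supports are disjoint. So for every realisation, $b$ belongs to $C^\beta$, has compact support and is smooth away from $0$. Also $b^m\to b$ uniformly.

Let $U^m$ and $V^m$ solve (1) with the smooth drift $b^m$, starting from $0$ and $\lambda_m^{-1}\mathbf e_{m+1}$ respectively.

**Lemma 12.** *If $k_0$ is large enough, then for every $m\ge k_0$,*

$$\mathbb P\big(|U^m_{t_{k_0}}-V^m_{t_{k_0}}|\ge\lambda_{k_0-1}^{-1}\big)\ge\tfrac12,$$

*where the probability is over both the noise and the coefficients.*

*Proof.* Define continuous processes $\varphi,\varphi'$ as follows. On $[0,t_{m+1}]$ they equal $0$ and $\lambda_m^{-1}\mathbf e_{m+1}$ respectively. On $[t_{k+1},t_k]$, for $k=m,\dots,k_0$, each solves $\dot\varphi_t=v_k(L_t+\varphi_t)$. Their values at $t_{k+1}$ depend only on $L$ and $(a_j,\omega_j)_{j>k}$.

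Let $A_k$ be the event that, at time $t_{k+1}$,

$$|\varphi|,|\varphi'|\le\lambda_k^{-H}\qquad\text{and}\qquad|\mathbf e_{k+1}\cdot(\varphi-\varphi')|\ge\lambda_k^{-1}.$$

The event $A_m$ is sure. Let $G_k$ be the intersection of the event (15), for $\omega=\omega_k$ and $\mathbf e=\mathbf e_{k+1}$, with the events in (14) for $(r,R)=(r_k,2^k)$ and $(r_{k+1},2^{k+1})$. It is likely, and it does not depend on $a_k$. We claim that

$$\mathbb P\big((A_k\cap G_k)\setminus A_{k-1}\big)\le C\lambda_k^{-\varepsilon}.\tag{16}$$

Write $\lambda=\lambda_k$. On $[t_{k+1},t_k]$ the coordinates $y=\mathbf e_{k+1}\cdot\varphi$ and $y'=\mathbf e_{k+1}\cdot\varphi'$ are constant. Replacing $\chi_k(L+\varphi)$ by $\chi_k(L)$ gives

$$\mathbf e_k\cdot(\varphi_t-\varphi_{t_{k+1}})=\lambda^{-\beta}\operatorname{Re}\big(a_ke^{i\omega_ky}I(t)\big)+O\Big(\lambda^{-\beta+o(1)}\sup_{[t_{k+1},t_k]}|\varphi|\Big),\tag{17}$$

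and likewise for $\varphi'$. On $A_k\cap G_k$ we absorb the error term and obtain

$$\sup_{[t_{k+1},t_k]}\max\{|\varphi|,|\varphi'|\}\le4\lambda^{-H+\varepsilon}\le\lambda_{k-1}^{-H}.\tag{18}$$

The last inequality holds because $H-\varepsilon>H(H+4\varepsilon)$. This is the first condition of $A_{k-1}$.

Subtracting the two versions of (17) gives, on $A_k\cap G_k$,

$$\mathbf e_k\cdot(\varphi-\varphi')_{t_k}=z+\operatorname{Re}(a_kw)+O(\lambda^{-H-\beta+\varepsilon+o(1)}),$$

where

$$z=\mathbf e_k\cdot(\varphi-\varphi')_{t_{k+1}},\qquad w=\lambda^{-\beta}(e^{i\omega_ky}-e^{i\omega_ky'})I(t_k).$$

On $A_k$, given $L$ and the coefficients with index above $k$, the variable $\omega_k(y-y')$ is uniform on an interval of length at least $1$. So $|e^{i\omega_ky}-e^{i\omega_ky'}|\ge\lambda^{-\varepsilon}$ except with probability $C\lambda^{-\varepsilon}$. On $G_k$ this implies $|w|\ge\lambda^{-H-2\varepsilon}$.

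Neither $z$ nor $w$ depends on $a_k$. Given everything except $a_k$, the variable $\operatorname{Re}(a_kw)$ has density at most $1/|w|$. Outside a further event of probability $2\lambda^{-\varepsilon}$, we therefore have $|z+\operatorname{Re}(a_kw)|\ge\lambda^{-H-3\varepsilon}$. Since $\beta>5\varepsilon$, the error term is of smaller order, and

$$|\mathbf e_k\cdot(\varphi-\varphi')_{t_k}|\ge\lambda^{-H-4\varepsilon}=\lambda_{k-1}^{-1}.$$

This proves (16).

Choose $k_0$ so that $\sum_{k\ge k_0}(\mathbb P(G_k^c)+C\lambda_k^{-\varepsilon})\le1/2$. With probability at least $1/2$, all of $G_{k_0},\dots,G_m$ and $A_{k_0-1},\dots,A_m$ then occur. On this event, the bounds in (14) and (18) show that

$$2^{-k-2}r_{k+1}<|L_t+\varphi_t|<2^{k+1}r_k\qquad(t_{k+1}\le t\le t_k).$$

In this region $b^m=v_k$. For $t\le t_{m+1}$ we have $|L_t+\varphi_t|<2^{m+2}r_{m+1}$, where $b^m=0$. The same holds for $\varphi'$. By uniqueness for Lipschitz drifts, $U^m=L+\varphi$ and $V^m=L+\varphi'$ on $[0,t_{k_0}]$. The event $A_{k_0-1}$ now gives the claim. ∎

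### 8.3. Conclusion

By Lemma 12 and the reverse Fatou lemma, we can fix a realisation of the coefficients for which

$$\limsup_{m\to\infty}\mathbb P\big(|U^m_{t_{k_0}}-V^m_{t_{k_0}}|\ge\lambda_{k_0-1}^{-1}\big)\ge\tfrac12,$$

where the probability is now over the noise only. The drift $b$ is then deterministic.

Apply Lemma 6 along a subsequence attaining this limit. We obtain two solutions of (1), both starting at $0$, with the same noise and filtration. By the portmanteau theorem, they differ with probability at least $1/2$. So pathwise uniqueness fails.

For isotropic $\alpha$-stable noise and autonomous $b\in C^\beta$ with $\alpha+\beta>1$, solutions of (1) are unique in law [K]. Since $L=X-\int_0^\cdot b(X_r)\,dr$, the joint law of $(X,L)$ is unique too. If one solution were a measurable function of $L$, every solution would be that same function of its noise. This contradicts pathwise non-uniqueness, so no strong solution exists.

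Finally, a limit of a subsequence of $(X^n)$, uniformly in probability, would be adapted to $L$ and would solve (1), because $b$ is continuous. Hence no such limit exists. ∎
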